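\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\title{Bead representations, truncated and untruncated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lie}{\mathfrak{Lie}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\LL}{\mathcal{L}}
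\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The composition factors of Turchin and Willwacher's bead representations are encoded by the coinvariants of the tensor powers of a free Lie algebra. Powell approximated these by killing the brackets of length at least three. He calculated the approximation for two families of partitions and proved that it is exact there.

We calculate the approximation for every partition: its multiplicities are plethysm coefficients. We then show that it is exact for precisely four families. Without truncating, we calculate the coinvariants of the $n$th tensor power for every partition of $N$ whose first row has length at least $N-n$ or whose first column has length at least $N-n+3$, and for every partition when $n=3$. This gives all composition factors of the bead representations for nineteen infinite families, in place of four.
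\end{abstract}

\maketitle

\section{Introduction}

The {\em bead representations} of Turchin and Willwacher \cite{TW19} are representations of the outer automorphism groups of free groups. They occur in the higher Hochschild homology of a wedge of circles and in the compactly supported cohomology of its configuration spaces; through the latter they are related to moduli of curves \cite{GH24,CW26}. Finding their composition factors is an open problem.

We work over $\Q$ and use the formulation of this problem given by Powell \cite{Pow22}. Let $L=\lie(V)$ be the free Lie algebra on a finite-dimensional vector space $V$, and let $L_{\leq 2}=V\oplus\Lambda^2V$ be its quotient by the brackets of length at least three. For a partition $\rho\vdash N$, with Schur functor $S^\rho(V)$, consider the $\sym_n$-modules
\[
\HH(\rho,n):=\Nat_V\big(S^\rho(V),H_0(L;L^{\otimes n})\big),
\qquad
\HH_{\leq2}(\rho,n):=\Nat_V\big(S^\rho(V),H_0(L;L_{\leq2}^{\otimes n})\big).
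\]
As $n$ varies, the $\HH(\rho,n)$ list the composition factors of the (type I) bead representation indexed by $\rho$. Truncation gives a surjection
\begin{equation}\label{eqn:trunc}
\HH(\rho,n)\twoheadrightarrow\HH_{\leq2}(\rho,n).
\end{equation}

Powell proves that (\ref{eqn:trunc}) is an isomorphism for $\rho=(1^N)$ and $\rho=(2,1^{N-2})$, and he calculates both sides in these cases \cite[Theorems 1--3]{Pow22}. For general $\rho$, he presents $\HH_{\leq2}(\rho,n)$ as the cokernel of a map that is left uncalculated \cite[Theorem 4]{Pow22}. Our first result completes the calculation.

\begin{THM}\label{THMA}
Let $\rho\vdash N$ and $n\geq1$. The module $\HH_{\leq2}(\rho,n)$ is non-zero if and only if $(N+\rho_1)/2\leq n\leq N$. In this case $\mu:=(2n-N,\rho_1,\rho_2,\ldots)$ is a partition of $2n$ and
\[
\HH_{\leq2}(\rho,n)\cong\Nat_U\big(S^\mu(U),(\Lambda^2U)^{\otimes n}\big).
\]
Thus the simple $\sym_n$-module $S^\lambda$ occurs with multiplicity the plethysm coefficient $\langle s_\lambda[e_2],s_\mu\rangle$, and $\dim\HH_{\leq2}(\rho,n)$ is the Kostka number $K_{\mu^\dagger,(2^n)}$.
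\end{THM}

Here $\dagger$ denotes the conjugate partition. Every coefficient $\langle s_\lambda[e_2],s_\mu\rangle$ arises exactly once, so that the truncated problem is equivalent to the classical problem of decomposing the functors $S^\lambda(\Lambda^2U)$.

The second result shows that truncation calculates no further bead representation in its entirety.

\begin{THM}\label{THMB}
The map (\ref{eqn:trunc}) is an isomorphism for all $n$ if and only if $\rho$ is one of $(N)$, $(N-1,1)$, $(2,1^{N-2})$, $(1^N)$.
\end{THM}

To our knowledge, these are the only infinite families for which $\HH(\rho,n)$ has been calculated for all $n$ (see \cite{PV18,Pow22}). In other directions, Gadish and Hainaut \cite{GH24} treat all $N\leq10$ by computer, and they determine the multiplicities of the trivial and sign representations of $\sym_n$ for all $\rho$. Powell \cite{Pow25} treats $N-n\leq2$.

To go further we work with $L$ itself. Let $\LL=\sum_N\LL_N$ be its character, so that $\LL_N=\frac1N\sum_{d\mid N}\textup{M\"ob}(d)\,p_d^{N/d}$, and set
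\[
\chi(\rho,\lambda):=\big\langle(1-p_1)\,s_\lambda[\LL],\,s_\rho\big\rangle .
\]
This is the multiplicity of $S^\rho(V)$ in the Euler characteristic of $H_*(L;S^\lambda(L))$. It is zero if $|\lambda|>N$. The following is the main result.

\begin{THM}\label{THMC}
Let $\rho\vdash N\geq3$ and $n\geq1$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $n\geq N-\rho_1$;
\item[(b)] $n\geq N-\rho_1^\dagger+3$;
\item[(c)] $n>N-\rho_1^\dagger$ and $N-\rho_1^\dagger\leq3$.
\end{enumerate}
Then, for $\lambda\vdash n$, the multiplicity of $S^\lambda$ in $\HH(\rho,n)$ is
\[
\begin{array}{ll}
\chi(\rho,\lambda)+\sum_{i\geq1}\chi\big(\rho,(n+i)\big)&\lambda=(n),\\[3pt]
\chi(\rho,\lambda)+\sum_{i\geq1}\chi\big(\rho,(1^{n+r-1+2i})\big)\quad&\lambda=(r,1^{n-r}),\ 1\leq r<n,\\[3pt]
\chi(\rho,\lambda)&\mbox{otherwise.}
\end{array}
\]
\end{THM}

The hypotheses only involve the number of boxes of $\rho$ outside its first row or its first column. In particular, $N-n$ may be arbitrarily large compared with $n$. The theorem covers the four families above, as well as all $\rho$ when $N-n\leq2$.

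For $\lambda=(n)$ and $\lambda=(1^n)$ the formulae hold for all $\rho$, by \cite{GH24} (see Proposition \ref{prop:GH}); this settles $n\leq2$. For $n=3$ only $\lambda=(2,1)$ remains, and we treat it without any hypothesis on $\rho$.

\begin{THM}\label{THMD}
In polynomial degree $N\geq4$, there is a natural isomorphism
\[
H_0\big(L;S^{(2,1)}(L)\big)\cong V\otimes H_0(L;S^2L).
\]
Hence $S^{(2,1)}$ has multiplicity $\langle p_1^2\LL_{N-2}-p_1\LL_{N-1},s_\rho\rangle$ in $\HH(\rho,3)$.
\end{THM}

\begin{COR}\label{COR}
If $N-\rho_1\leq4$ or $N-\rho_1^\dagger\leq3$, then the above formulae determine $\HH(\rho,n)$ for all $n$.
\end{COR}

This accounts for $12+7$ infinite families of partitions. The families $(3,1^{N-3})$ and $(2,2,1^{N-4})$ are written out in Section \ref{subsect:exam}.

The general problem is not solved here. The cases that remain have $n\geq4$, with $\rho$ contained in a rectangle with $N-n+2$ rows and $N-n-1$ columns. The bounds on $n$ in (a) and (c) cannot be lowered by one (Example \ref{exam:222}). We do not know whether the constant $3$ in (b) can be replaced by $1$ in general.

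\subsection{Methods}

Theorem \ref{THMA} rests on one observation: $L_{\leq2}$ is isomorphic to $\Lambda^2(V\oplus\Q)$, and the adjoint action of $V$ is that of the nilradical of a parabolic subalgebra of $\mathfrak{gl}(V\oplus\Q)$. Kostant's theorem \cite{Kos61} then applies.

For Theorem \ref{THMC} we calculate $H_1$ rather than $H_0$, as in \cite{GH24,Pow25}. A long first row (respectively column) is detected by evaluating on a space with one distinguished even (respectively odd) generator. We degenerate $L$ to the semidirect product of the Lie algebra on this generator with an abelian ideal. The resulting linear system is solved by positivity in the even case (Section \ref{sect:row}) and by removing generators one at a time in the odd case (Section \ref{sect:column}).

\part{Preliminaries}

\section{Background}

\subsection{Notation and conventions}

Notation for partitions follows \cite{Pow22}, and that for symmetric functions follows \cite{Mac95}. In particular, $S^{\rho/\sigma}$ is a skew representation and $\widehat\mu$ is $\mu$ with its first row removed. For an $L$-module $M$, the homology $H_*(L;M)$ is that of the two-term complex $V\otimes M\to M$ given by the action.

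Schur functors can be evaluated on super vector spaces, using the Koszul sign rule, and evaluation is exact. Pieri's rule gives the following.

\begin{lem}\label{lem:detect}
Let $\rho\vdash N$ and $1\leq k\leq N$. Let $V=V_0\oplus\langle v_1,\ldots,v_k\rangle$, where the $v_i$ are even and $V_0$ is a line. Suppose either that $V_0$ is even and $k\geq N-\rho_1$, or that $V_0$ is odd and $k\geq N-\rho_1^\dagger$. Then the part of $S^\rho(V)$ that is multilinear in the $v_i$ is non-zero.

Hence a natural transformation of Schur functors that is bijective on these multilinear parts is an isomorphism on $\rho$-isotypical components.
\end{lem}

\subsection{Removing a generator}

\begin{nota}
For a Lie superalgebra $\g$, let $\mu_i:\g^{\otimes n}\to\g^{\otimes n-1}$ be the morphism of $\g$-modules that removes the $i$th factor and lets it act on the others. Define $Z_\lambda(\g)\subset S^\lambda(\g)$ by
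\[
\bigcap_{i=1}^n\ker\mu_i=\bigoplus_{\lambda\vdash n}Z_\lambda(\g)\otimes S^\lambda .
\]
\end{nota}

The $\mu_i$ vanish on symmetric tensors. On antisymmetric tensors they are non-zero multiples of the Chevalley--Eilenberg differential $\partial$. Thus $Z_{(n)}(\g)=S^n\g$, and $Z_{(1^p)}(\g)$ is the space of cycles in $\Lambda^p\g$.

The next lemma is a form of the relationship between this homology and outer functors (cf.\ \cite{PV18,Pow23}).

\begin{lem}\label{lem:remove}
Let $V$ be a super vector space and $L^+=\lie(V\oplus\Q v)$, with $v$ even.
\begin{enumerate}
\item Taking the coefficient of $v\otimes-$ identifies the part of $H_1(L^+;S^\lambda(L^+))$ that is linear in $v$ with $Z_\lambda(L)$.
\item The map $f\mapsto vf$ identifies $S^nL$ with the part of $H_0(L^+;S^{n+1}L^+)$ that is linear in $v$.
\end{enumerate}
\end{lem}

\begin{proof}
The part of $L^+$ linear in $v$ is the free $UL$-module on $v$. Hence the part $M$ of $(L^+)^{\otimes n}$ linear in $v$ is a sum of $n$ copies of $UL\otimes L^{\otimes n-1}$, and so is free. It follows that $V\otimes M\to M$ is injective, with cokernel $(L^{\otimes n-1})^{\oplus n}$.

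The linear part of the two-term complex is $(v\otimes L^{\otimes n})\oplus(V\otimes M)\to M$. It is therefore quasi-isomorphic to a complex $L^{\otimes n}\to(L^{\otimes n-1})^{\oplus n}$. In the coinvariants of $M$ one has $[v,u]\otimes f=-[u,v]\otimes f\equiv v\otimes\ad_uf$, so that the differential is $(\mu_i)_i$. Both statements follow on passing to isotypical components.
\end{proof}

The following is a consequence of \cite[Theorem 1.8]{GH24}. We give a direct proof in the present conventions.

\begin{prop}\label{prop:GH}
In polynomial degree $N\geq3$, there are natural isomorphisms
\[
H_1(L;S^nL)\cong H_0(L;S^{n+1}L),\qquad H_1(L;\Lambda^pL)\cong H_0(L;\Lambda^{p+2}L).
\]
The multiplicities of $S^\rho(V)$ in these are $\sum_{i\geq1}\chi(\rho,(n+i))$ and $\sum_{i\geq1}\chi(\rho,(1^{p+2i}))$ respectively.
\end{prop}

\begin{proof}
Let $x$ run through a basis of $V$ and let $f\in S^{n+1}L$ have degree $N$. Apply to $f$ the derivation of $L^+$ that sends $x$ to $v$ and the other generators to zero. By Lemma \ref{lem:remove}, the class of the result in $H_0$ is $vf_x$ for a unique $f_x\in S^nL$, which depends only on the class of $f$. Substituting $v\mapsto x$ and summing over $x$ gives $Nf\equiv\sum xf_x$. Thus $f\mapsto\sum x\otimes f_x$ is injective on $H_0(L;S^{n+1}L)$. Substituting $v\mapsto[v,x]$ instead gives
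\[
0\equiv\ad_vf\equiv\sum[v,x]f_x\equiv v\sum\ad_xf_x,
\]
so that the image lies in $H_1(L;S^nL)$. By Lemma \ref{lem:remove}, the multilinear parts of the two functors have equal dimensions. This gives the first isomorphism.

For the second, consider the bicomplex with rows $(V\otimes\Lambda^*L,\partial)$ and $(\Lambda^*L,\partial)$. Since $H_*(L;\Q)=\Q\oplus V$, it is acyclic in polynomial degree at least $3$. It has a spectral sequence with $E^1_{p,q}=H_q(L;\Lambda^pL)$ and with $d^1$ induced by $\partial$. For $q=0$ one has $d^1=0$, because the image of $\mu_1$ vanishes in the coinvariants. For $q=1$ one has $d^1=0$, because its part linear in $v$ is the restriction of $\partial$ to the cycles. Hence $d^2:E^2_{p+2,0}\to E^2_{p,1}$ is the required isomorphism.

The multiplicities follow by descending induction, since $H_0-H_1$ is the Euler characteristic.
\end{proof}

\part{Truncated coefficients}

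\section{The full calculation}

Set $U=V\oplus\Q e$. For $v\in V$, let $E_v\in\mathfrak{gl}(U)$ send $e$ to $v$ and $V$ to zero. This identifies the abelian Lie algebra $V$ with the nilradical of the stabilizer of $V\subset U$. For this parabolic subalgebra, Kostant's theorem \cite{Kos61} gives $GL(V)$-isomorphisms
\begin{equation}\label{eqn:kostant}
H_0(V;S^\mu(U))\cong S^{\widehat\mu}(V),\qquad H_1(V;S^\mu(U))\cong S^{(\mu_1+1,\mu_3,\mu_4,\ldots)}(V)
\end{equation}
for any partition $\mu$. We may and do take $\dim V$ to be large.

\begin{proof}[Proof of Theorem \ref{THMA}]
Identify $L_{\leq2}=V\oplus\Lambda^2V$ with $\Lambda^2U$ by sending $x\in V$ to $e\wedge x$. Then $E_v(e\wedge x)=v\wedge x$ and $E_v(\Lambda^2V)=0$, so that $E_v$ acts as $\ad_v$. Now decompose
\[
(\Lambda^2U)^{\otimes n}\cong\bigoplus_{\mu\vdash2n}S^\mu(U)\otimes\mathsf P_\mu,\qquad\mathsf P_\mu:=\Nat_U\big(S^\mu(U),(\Lambda^2U)^{\otimes n}\big),
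\]
as a $\mathfrak{gl}(U)\times\sym_n$-module. Since $V$ generates $L$, coinvariants for $L$ and for $V$ coincide. Thus (\ref{eqn:kostant}) gives
\[
H_0(L;L_{\leq2}^{\otimes n})\cong\bigoplus_{\mu\vdash2n}S^{\widehat\mu}(V)\otimes\mathsf P_\mu .
\]
The equation $\widehat\mu=\rho$ has a solution $\mu\vdash2n$ if and only if $2n-N\geq\rho_1$, and the solution is then unique.

The $S^\lambda$-multiplicity space of $(\Lambda^2U)^{\otimes n}$ is $S^\lambda(\Lambda^2U)$, which gives the multiplicities. Finally, $\dim\mathsf P_\mu=\langle e_2^n,s_\mu\rangle=K_{\mu^\dagger,(2^n)}$. This is non-zero if and only if $\mu^\dagger$ dominates $(2^n)$, that is, if and only if $\mu_1\leq n$. For $\mu_1=2n-N$, this reads $n\leq N$.
\end{proof}

\begin{rem}
Likewise $V\oplus V^{\otimes2}=V\otimes U$. The coinvariants of its $n$th tensor power are therefore $\bigoplus_{\lambda\vdash n}V^{\otimes n}\otimes S^{\widehat\lambda}(V)\otimes S^\lambda$. This recovers Powell's calculation before antisymmetrization \cite[Theorem 5]{Pow22}.
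\end{rem}

\section{When is truncation an isomorphism?}

\begin{proof}[Proof of Theorem \ref{THMB}]
For $(1^N)$ and $(2,1^{N-2})$, the map is an isomorphism by \cite[Theorem 1]{Pow22}. For $(N)$ and $(N-1,1)$, one has $\HH(\rho,n)=0$ unless $n=N$, in which case truncation has no effect. This vanishing is recorded in \cite{PV18,Pow22}; it also follows from the proof of Lemma \ref{lem:remove}, with $V$ an even line. From now on, suppose that $\rho_1\leq N-2$ and $\rho_1^\dagger\leq N-2$.

\smallskip
{\em The case $\rho_1\leq N-3$.} Take $n=N-2$ and work in polynomial degree $N$. The two-term complexes for $L^{\otimes n}$ and $L_{\leq2}^{\otimes n}$ have the same term in homological degree one. In homological degree zero they differ by $n$ copies of $S^{(2,1)}(V)\otimes V^{\otimes n-1}$. Comparing Euler characteristics gives
\[
\dim\HH(\rho,n)\geq\dim\HH_{\leq2}(\rho,n)+n\dim S^{\rho/(2,1)}-c,
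\]
where $c$ is the multiplicity of $S^\rho(V)$ in the kernel of $V\otimes L_{\leq2}^{\otimes n}\to L_{\leq2}^{\otimes n}$.

This kernel is an extension of $H_1(V;L_{\leq2}^{\otimes n})$ by a quotient of $\Lambda^2V\otimes V^{\otimes n}$. By (\ref{eqn:kostant}), the former is a sum of functors $S^{(\mu_1+1,\mu_3,\ldots)}(V)$ with $\mu\vdash2n$. Such a functor has degree $n+2$ only if $\mu_2=n-1$, and then $\mu_1+1\geq N-2>\rho_1$. Hence $c\leq\dim S^{\rho/(1,1)}$.

Now $\dim S^{\rho/(1,1)}$ counts the standard tableaux of shape $\rho$ whose entry in position $(1,2)$ is some $i$ with $3\leq i\leq\rho_1^\dagger+1$. Those with $i=3$ are counted by $\dim S^{\rho/(2,1)}$, which is positive. For fixed $i$, the first column begins with $1,\ldots,i-1$. Replace these entries by $1,2,4,\ldots,i$ and put $3$ in position $(1,2)$. This is an injection into the tableaux with $i=3$. Therefore
\[
c\leq(\rho_1^\dagger-1)\dim S^{\rho/(2,1)}<n\dim S^{\rho/(2,1)},
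\]
and (\ref{eqn:trunc}) is not injective.

\smallskip
{\em The case $\rho_1=N-2$.} Here $\rho=(N-2,2)$ with $N\geq4$, or $\rho=(N-2,1,1)$ with $N\geq5$. By Theorem \ref{THMA}, $\HH_{\leq2}(\rho,n)=0$ for $n\leq N-2$.

The graded dual of $\bigoplus_nH_0(L;S^nL)$ is the ring of invariant polynomial functions on $L$. It is a domain and contains $V^*$. Multiplying highest weight vectors shows that, if $S^\sigma(V)$ occurs in $H_0(L;S^nL)$, then $S^{(\sigma_1+1,\sigma_2,\ldots)}(V)$ occurs in $H_0(L;S^{n+1}L)$. By Proposition \ref{prop:GH}, the character of $H_0(L;S^2L)$ is $p_1\LL_3-\LL_4=s_{(2,2)}$ in degree $4$ and $p_1\LL_4-\LL_5=s_{(3,1,1)}$ in degree $5$. Hence $\HH((N-2,2),N-2)$ and $\HH((N-2,1,1),N-3)$ are non-zero.
\end{proof}

\part{Untruncated coefficients}

\section{The third tensor power}

\begin{proof}[Proof of Theorem \ref{THMD}]
Regard $S^{(2,1)}(L)$ as the kernel of the product $L\otimes S^2L\to S^3L$. The projection $L\to V$ gives a morphism of $L$-modules $S^{(2,1)}(L)\to V\otimes S^2L$. For $x\in V$, $a\in[L,L]$ and $b\in L$, it sends $x\otimes ab-a\otimes xb$ to $x\otimes ab$. It is thus surjective in degree $N\geq4$, and so is the induced map
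\[
H_0(L;S^{(2,1)}(L))\to V\otimes H_0(L;S^2L).
\]
The multilinear part of $L$ in degree $i$ has dimension $(i-1)!$. By Lemma \ref{lem:remove}, that of $H_0(L;S^2L)$ in degree $N-1$ has dimension $(N-3)!$. It therefore suffices to bound the dimension of the multilinear part of the domain by $N(N-3)!$.

Take $\dim V=N-1$ and $L^+=\lie(V\oplus\Q v)$. The dual of the space in question consists of the invariant trilinear forms $T$ on $L^+$ that are supported in the multilinear weight, are symmetric in the last two arguments, and have zero cyclic sum. For $a,b\in L$, set $\beta(a,b)=T(a,v,b)$. Then $T(a,b,v)=\beta(a,b)$ and $T(v,a,b)=-\beta(a,b)-\beta(b,a)$. By invariance, $\beta$ determines $T$. Invariance under $a$ and under $b$ gives
\[
T([v,a],b,b)=2T(v,[a,b],b),\qquad T(a,[v,b],b)=-T([a,b],v,b).
\]
Invariance under $v$ states that $T([v,a],b,b)+2T(a,[v,b],b)=0$. Setting $\gamma(a,b):=2\beta(a,b)+\beta(b,a)$, this becomes
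\begin{equation}\label{eqn:commuting}
\gamma([a,b],b)=0\qquad(a,b\in L).
\end{equation}
The form $\gamma$ determines $\beta$, hence $T$.

By (\ref{eqn:commuting}), $\gamma([a,b],c)$ is alternating in $a,b,c$. Consequently $\gamma([a,b],[c,d])=\gamma([[c,d],a],b)$, and the cyclic sum of this over $(c,d,a)$ vanishes by the Jacobi identity. Thus $\gamma([a,b],[c,d])$ is antisymmetric in each pair and satisfies the first Bianchi identity. As for a curvature tensor, it is then symmetric under exchange of the two pairs.

Since $N-1\geq3$, there is therefore a unique symmetric form $\gamma_0$ of multilinear weight that agrees with $\gamma$ on $[L,L]\times L$. It is invariant, because $\gamma_0([a,b],c)=\gamma([b,c],a)=\gamma_0(a,[b,c])$. So $\gamma_0$ lies in a space of dimension $(N-3)!$. The difference $\gamma-\gamma_0$ factors through $V\otimes L$, so lies in a space of dimension $(N-1)(N-3)!$. The total is $N(N-3)!$, as required.

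The character formula follows from $H_0(L;S^2L)\cong H_1(L;L)=\ker(V\otimes L\to L)$.
\end{proof}

\begin{rem}
Equation (\ref{eqn:commuting}) says that $\gamma$ is a commuting linear map from $L$ to the coadjoint module. Such maps are studied by Bre\v sar and Zhao \cite{BZ18}, using manipulations of a similar kind.
\end{rem}

\section{Degeneration, and the case of a long first row}\label{sect:row}

\subsection{The degeneration}

Let $V=V_0\oplus V'$, where $V_0$ is a line, even or odd. Set $\fa=\lie(V_0)$, so that $U\fa=\Q[t]$, with $t$ the generator of $V_0$. Then $L=\fa\oplus I$, where $I$ is the ideal generated by $V'$. By Lazard elimination \cite{Reu93}, $I\cong\lie(U\fa\otimes V')$. This is an isomorphism of Schur functors in $V_0$ and $V'$, so it holds for either parity. In particular, $I$ is a direct summand of the free $U\fa$-module $\bigoplus_{i\geq1}(U\fa\otimes V')^{\otimes i}$.

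\begin{nota}
For an $\fa$-module $F$, write $\fa\ltimes F$ for the semidirect product in which $F$ is {\em abelian}. Write $Z_\lambda(\fa\ltimes F)_j$ for the part of $Z_\lambda(\fa\ltimes F)$ having exactly $j$ tensor factors in $F$.
\end{nota}

Filter $L^{\otimes n}$ by the number of tensor factors in $I$. Brackets involving $\fa$ preserve this number, and brackets within $I$ lower it. Hence
\begin{equation}\label{eqn:gr}
\gr Z_\lambda(L)\subset\bigoplus_jZ_\lambda(\fa\ltimes I)_j .
\end{equation}
In degree $k-1$ with respect to $V'$, only the terms with $j\leq k-1$ occur.

The statements that we prove about $Z_\lambda(\fa\ltimes F)_j$ are natural in $F$, so they pass to direct summands. For $F=U\fa\otimes G$, this space is a Schur functor of degree $j$ in $G$. It therefore suffices to take $F=\bigoplus_{i=1}^j\Q[t]\eta_i$, with the $\eta_i$ even, and to consider the part that is multilinear in the $\eta_i$. We do so from now on.

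\subsection{The linear system}

Let $W$ be an even vector space of large finite dimension, with basis indexed by letters $a,b,\ldots$. For $u\in\g$, write $u_a$ for the corresponding elements of $\g\otimes W$. Under the Cauchy decomposition $S(\g\otimes W)=\bigoplus_\lambda S^\lambda(\g)\otimes S^\lambda(W)$, the subspace $\bigoplus_\lambda Z_\lambda(\g)\otimes S^\lambda(W)$ is the common kernel of the operators
\[
\xi_a=\sum_u\ad_u\circ\frac{\partial}{\partial u_a},
\]
where $u$ runs through a homogeneous basis of $\g$. These commute with the adjoint action.

For $\g=\fa\ltimes F$, the multilinear part of $S(\g\otimes W)$ is
\[
M=\Sigma\otimes S(\fa\otimes W)\otimes W^{\otimes j},\qquad\Sigma=\Q[t]^{\otimes j}.
\]
The generators $t_1,\ldots,t_j$ of $\Sigma$ commute if $V_0$ is even; distinct $t_i$ anticommute if $V_0$ is odd. Write elements of $M$ as families $f=(f_{b_1\ldots b_j})$ in $\Sigma\otimes S(\fa\otimes W)$. The {\em degree} of $f$ means its degree $h$ in $S(\fa\otimes W)$, so that $n=h+j$.

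\begin{nota}\label{nota:operators}
\
\begin{enumerate}
\item If $V_0=\Q x$ is even, then $\fa=\Q x$. Set $\xi_a^0=0$ and $\phi^i_a=t_i\,\partial/\partial x_a$.
\item If $V_0=\Q y$ is odd, then $\fa$ has basis $y$ and $z=\frac12[y,y]$, and $z$ acts as $t^2$. Set
\[
Y_a=\frac{\partial}{\partial y_a},\quad X_a=\frac{\partial}{\partial z_a},\quad d=2\sum_az_aY_a,\quad s_i=t_i^2,\quad\xi^0_a=dY_a,\quad\phi^i_a=t_iY_a+s_iX_a .
\]
The $t_i$ act by left multiplication. They anticommute with $Y_a$ and with $d$.
\end{enumerate}
\end{nota}

In both cases $\xi^0_a$ is the operator $\xi_a$ for $\fa$. If $u\in\Q[t]\eta_i$ and $g$ does not involve $\eta_i$, then antisymmetry of the bracket shows that
\begin{equation}\label{eqn:ad}
\mbox{the component of $\ad_ug$ with $i$th index $b$ is }-\phi^i_b(u\otimes g).
\end{equation}
Separating the terms with $u\in\fa$ from those with $u\in F$ gives
\begin{equation}\label{eqn:xi}
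(\xi_af)_{b_1\ldots b_j}=\xi_a^0f_{b_1\ldots b_j}+\sum_{i=1}^j\big(\phi^i_af_{b_1\ldots b_j}-\phi^i_{b_i}f_{b_1\ldots b_{i-1}\,a\,b_{i+1}\ldots b_j}\big).
\end{equation}

\subsection{The even case}

\begin{prop}\label{prop:even}
Let $V_0$ be even and let $F$ be a direct summand of a free $U\fa$-module. If $\lambda\vdash n$, $\lambda\neq(n)$ and $j<n$, then $Z_\lambda(\fa\ltimes F)_j=0$.
\end{prop}

\begin{proof}
View $f\in M$ of degree $h\geq1$ as a polynomial in $t_1,\ldots,t_j$ with values in $W^{\otimes n}$. It is symmetric in the $h$ places that come from $S^h(\fa\otimes W)$. Label one of these places by $0$, and label the places coming from $W^{\otimes j}$ by $1,\ldots,j$. By (\ref{eqn:xi}), the equations $\xi_af=0$ read
\[
\sum_{i=1}^jt_i\big(1-(0\,i)\big)f=0 .
\]
Each operator $1-(0\,i)$ is positive semi-definite for the standard inner product. Hence, at positive values of the $t_i$, each of them kills $f$. Since $f$ is a polynomial, this holds identically. Thus $f$ is symmetric in all $n$ places.
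\end{proof}

\section{The case of a long first column}\label{sect:column}

In this Section $V_0=\Q y$ is odd.

\subsection{The hook operations}

The algebra $S(\fa\otimes W)=\Lambda(W)\otimes S(W)$, with the differential $d=\ad_y$, is a Koszul complex, so it is exact in positive degrees. By Pieri's rule, $S^\lambda(\fa)=0$ unless $\lambda$ is a hook. For $\lambda=(r,1^{n-r})$, the space $S^\lambda(\fa)$ has a basis $\omega_\lambda$, $d\omega_\lambda$. These elements contain $n-r+1$ and $n-r$ factors $y$ respectively. Since $\xi_a^0=-Y_ad$,
\begin{equation}\label{eqn:Za}
Z_\lambda(\fa)=\Q\,d\omega_\lambda\quad(r<n),\qquad\dim Z_{(n)}(\fa)=2 .
\end{equation}

The element $\omega_\lambda$ spans the part of $S^\lambda(\fa)$ of polynomial degree $p:=n+r-1$. Equivalently, $\Lambda^pV$ occurs exactly once in $S^\lambda(\lie(V))$.

\begin{defn}
For a Lie superalgebra $\g$, let $\Phi_\lambda:\Lambda^p\g\to S^\lambda(\g)$ be the composite of this inclusion, taken with $V=\g$, and the map induced by $\lie(\g)\to\g$. Normalize it so that $\Phi_\lambda(\omega_{(1^p)})=\omega_\lambda$.
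\end{defn}

This map is built from brackets, so it is natural and commutes with the adjoint action. In particular, $\Phi_\lambda(d\omega_{(1^p)})=d\omega_\lambda$. The rest of the Section proves the following.

\begin{thm}\label{thm:odd}
Let $F$ be a direct summand of a free $U\fa$-module and let $\lambda\vdash n$. Suppose either that $n\geq j+4$, or that $j\leq2$ and $n\geq j+2$.
\begin{enumerate}
\item If $\lambda$ is not a hook, then $Z_\lambda(\fa\ltimes F)_j=0$.
\item If $\lambda=(r,1^{n-r})$ with $r<n$, then $\Phi_\lambda$ restricts to an isomorphism $Z_{(1^p)}(\fa\ltimes F)_j\cong Z_\lambda(\fa\ltimes F)_j$.
\end{enumerate}
\end{thm}

\subsection{Inverting the $t_i$}

Let $\Sigma^\pm$ and $M^\pm$ be obtained by inverting the $t_i$; this amounts to taking $F=\bigoplus_i\Q[t^{\pm1}]\eta_i$. Write $\phi^i$ for the map $g\mapsto(\phi^i_bg)_b$. It adds the $i$th factor $W$ and lowers the degree by one. The operators $\phi^i_b$ commute with all $X_a$ and $Y_a$, and with $\phi^l_c$ for $l\neq i$.

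\begin{lem}\label{lem:inj}
The map $\phi^i$ is injective in degrees at least $2$.
\end{lem}

\begin{proof}
Suppose that $Y_bg=-t_iX_bg$ for all $b$. Then $Y_aY_bg=t_iX_bY_ag=-s_iX_aX_bg$. The left hand side is antisymmetric in $a,b$ and the right hand side is symmetric, so all three terms vanish. Thus all second derivatives of $g$ are zero.
\end{proof}

For $j\geq1$, set $\overline M=M^\pm/\operatorname{im}\phi^1$ and $Q=d+t_1$. One has
\[
Q^2=s_1,\qquad Y_aQ=-QY_a,\qquad X_aQ=QX_a+2Y_a .
\]
Moreover $Q$ commutes with $\phi^1_b$, since $[t_1,\phi^1_b]=2s_1Y_b=-[d,\phi^1_b]$. Hence $X_a$, $Y_a$ and $Q$ act on $\overline M$, and $Q$ is invertible.

\begin{lem}\label{lem:quotient}
Let $\bar f\in\overline M$ have degree $h$.
\begin{enumerate}
\item If $h\geq3$ and $X_a\bar f=Y_a\bar f=0$ for all $a$, then $\bar f=0$.
\item If $h\geq4$ and $(Y_a+QX_a)\bar f=0$ for all $a$, then $\bar f=0$.
\end{enumerate}
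\end{lem}

\begin{proof}
(1) Lift $\bar f$ to $f$. For each $D$ among the $X_a$ and $Y_a$, write $Df=\phi^1g_D$. For two such derivations, $\phi^1$ kills $D'g_D-(-1)^{|D||D'|}Dg_{D'}$. This element has degree $h-1\geq2$, so it is zero by Lemma \ref{lem:inj}. By the Poincar\'e lemma, there is a $g$ with $g_D=Dg$ for all $D$. Then all derivatives of $f-\phi^1g$ vanish, so $f=\phi^1g$.

(2) Applying $Y_a$ to $Y_b\bar f=-QX_b\bar f$ gives
\begin{equation}\label{eqn:YY}
Y_aY_b\bar f=QX_bY_a\bar f .
\end{equation}
Use the hypothesis again, and then (\ref{eqn:YY}) with $a$ and $b$ exchanged:
\[
Y_aY_b\bar f=-QX_bQX_a\bar f=-s_1X_aX_b\bar f-2QX_aY_b\bar f=-s_1X_aX_b\bar f+2Y_aY_b\bar f .
\]
Hence $Y_aY_b\bar f=s_1X_aX_b\bar f$, and both sides vanish by symmetry. By (\ref{eqn:YY}), all second derivatives of $\bar f$ vanish. Now apply (1) to the first derivatives of $\bar f$, and then to $\bar f$.
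\end{proof}

Let $Z\subset M^\pm$ be the common kernel of the $\xi_a$, and let $Z^0\subset S(\fa\otimes W)$ be that of the $\xi^0_a$. Since $\xi_a$ commutes with the adjoint action, (\ref{eqn:ad}) shows that
\begin{equation}\label{eqn:inclusion}
\phi^1\cdots\phi^j(\Sigma^\pm\otimes Z^0)\subset Z .
\end{equation}
The next lemma is only needed for case (c) of Theorem \ref{THMC}.

\begin{lem}\label{lem:small}
If $j\in\{1,2\}$, then every $f\in Z$ of degree $2$ lies in $\operatorname{im}\phi^1$.
\end{lem}

\begin{proof}
The ring $R=\Q[s_1^{\pm1},\ldots,s_j^{\pm1}]$ is central in the domain $\Sigma^\pm$, and $\mathbb D=\Sigma^\pm\otimes_R\mathrm{Frac}(R)$ is a division ring. The $R$-module $\overline M$ is free. Indeed, for $j=1$ it is a graded $\Q[s_1^{\pm1}]$-module (give $t_1,y,z$ the weights $1,1,2$), and for $j=2$ one tensors this with $\Q[t_2^{\pm1}]\otimes W$. It therefore suffices to prove that (\ref{eqn:inclusion}) becomes an equality in degree $2$ over $\mathbb D$. By Lemma \ref{lem:inj} and (\ref{eqn:Za}), we must show that the $\mathbb D$-dimension of the space of solutions of type $\lambda\vdash n=j+2$ is at most $2$ for $\lambda=(n)$, at most $1$ for the other hooks, and zero otherwise.

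Record $f$ by the tensors $A=(Y_aY_{a'}f)$, $B=(Y_aX_{a'}f)$ and $C=(X_aX_{a'}f)$. Label the places of $a$ and $a'$ by $0$ and $0'$, and set $\tau=(0\,0')$. Then $\tau A=-A$ and $\tau C=C$. Put
\[
P_i=1-(0\,i),\qquad\Theta=\sum_it_iP_i,\qquad\Pi=\sum_is_iP_i,
\]
and denote conjugation of operators by $\tau$ by a prime. Applying $Y_{a'}$ and $X_{a'}$ to (\ref{eqn:xi}) turns the equations $\xi_af=0$ into
\begin{equation}\label{eqn:ABC}
\Theta A+\Pi\tau B=0,\qquad\Theta B+\Pi C=2A .
\end{equation}
We solve these in $\mathbb D\otimes S^\lambda$. As in Proposition \ref{prop:even}, $\ker\Pi$ consists of the vectors fixed by all the transpositions $(0\,i)$.

If $\lambda=(n)$, then $A=0$ and the bound is clear. If $\lambda=(n-1,1)$, realize $S^\lambda$ as the vectors of $\Q^n$ with sum zero. Then $A$ is a multiple of $e_0-e_{0'}$, whereas $\Theta B+\Pi C$ has zero $0'$-coordinate. So $A=0$, and $\tau B$ lies in the line $\ker\Pi$. This line contains no non-zero vector fixed by $\tau$, so $B$ determines $C$.

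In the remaining cases $\Pi$ is invertible. Then $B=\Pi'^{-1}\Theta'A$ and $C=\Delta A$, where
\[
\Delta=2\Pi^{-1}-\Pi^{-1}\Theta\,\Pi'^{-1}\Theta' .
\]
The $(-1)$-eigenspace of $\tau$ has dimension $1$, $1$, $2$ for $\lambda=(1^n)$, $(2,2)$, $(2,1,1)$ respectively. So it remains to show, for the last two, that $(1-\tau)\Delta$ is non-zero on this eigenspace. Expand $\Delta$ in the basis $1,t_1,t_2,t_1t_2$ of $\mathbb D$ over $\mathrm{Frac}(R)$. At $s_1=s_2=1$, the coefficient of $1$ is
\[
\Delta_0=2\Pi^{-1}-\sum_{i=1}^2\Pi^{-1}P_i\,\Pi'^{-1}P_i' .
\]
It suffices to find $A\in S^\lambda$ with $\tau A=-A$ and $\langle A,\Delta_0A\rangle\neq0$, for an invariant inner product.

For $\lambda=(2,2)$, one has $P_1'=P_2$ and $P_2'=P_1$. Moreover $P_i=\alpha_i\alpha_i^{T}$ for a basis $\alpha_1,\alpha_2$ of the plane $S^\lambda\otimes\mathbb R$. Hence $\alpha_1^{T}\Pi'^{-1}\alpha_2=0$, and $\Delta_0=2\Pi^{-1}$ is positive definite.

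For $\lambda=(2,1,1)$, use the vectors $(x_0,x_{0'},x_1,x_2)$ with sum zero, a transposition acting as minus the exchange of two coordinates. Take $A=(1,1,-1,-1)$. Then
\[
\Pi^{-1}A=\tfrac14(5,1,-3,-3),\qquad P_1\Pi^{-1}A=\tfrac12(1,1,1,-3),\qquad\Pi'^{-1}P_1'A=\tfrac16(3,3,-1,-5).
\]
The terms $i=1$ and $i=2$ contribute equally, so $\langle A,\Delta_0A\rangle=2\cdot3-2\cdot\frac53\neq0$.
\end{proof}

\begin{prop}\label{prop:generic}
The inclusion (\ref{eqn:inclusion}) is an equality in degree $h$ if $h\geq4$, or if $j\leq2$ and $h\geq2$.
\end{prop}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $f\in Z$ have degree $h$. We first show that its class in $\overline M$ is zero. For $h=2$ this is Lemma \ref{lem:small}, so let $h\geq3$.

Grade $\overline M$ by the total exponent of $t_2,\ldots,t_j$. In (\ref{eqn:xi}), the term $\phi^1_{b_1}f_{ab_2\ldots b_j}$ lies in $\operatorname{im}\phi^1$, and the terms with $i\geq2$ raise this exponent. The other terms give $dY_a+\phi^1_a=Q(Y_a+QX_a)$. Suppose that the class of $f$ is non-zero, and let $\bar f\neq0$ be its lowest component. Then $(Y_a+QX_a)\bar f=0$ for all $a$. If $h\geq4$, this contradicts Lemma \ref{lem:quotient}(2).

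If $h=3$, then $j\leq2$. Since $Y_a$ commutes with the $\xi_b$, the element $Y_af$ lies in $Z$ and has degree $2$. Hence $Y_a\bar f=0$ by Lemma \ref{lem:small}, and so $X_a\bar f=0$. This contradicts Lemma \ref{lem:quotient}(1).

Thus $f=\phi^1g$, where $g=\sum_lt_1^l\otimes g_l$ has degree $h+1$ and the $g_l$ only involve $\eta_2,\ldots,\eta_j$. By (\ref{eqn:ad}),
\[
0=\xi_af=\phi^1\Big(\sum_lt_1^l\otimes\xi_ag_l\Big).
\]
Since $h\geq2$, Lemma \ref{lem:inj} gives $\xi_ag_l=0$. The inductive hypothesis applies to the $g_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
The first statement follows from Proposition \ref{prop:generic}, since $Z^0$ only involves hooks.

Let $\lambda=(r,1^{n-r})$ with $r<n$. By the same proposition, the elements of $Z$ of type $\lambda$ are the $f=\phi^1\cdots\phi^jg$ with $g\in\Sigma^\pm\otimes d\omega_\lambda\otimes S^\lambda(W)$, and $g$ is unique by Lemma \ref{lem:inj}. We determine when $f$ lies in $M$. Let $g\neq0$, and let $g'$ be its component of lowest order in $t_i$. The family $(t_iY_bg')_b$ is non-zero, because $d\omega_\lambda$ contains $n-r\geq1$ factors $y$. It stays non-zero after applying the $\phi^l$ with $l\neq i$, by Lemma \ref{lem:inj}. So the order of $f$ in $t_i$ is exactly one more than that of $g$.

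By (\ref{eqn:ad}), it follows that the multilinear part of $Z_\lambda(\fa\ltimes F)_j$ is the isomorphic image of the map
\[
\bigotimes_{i=1}^jt^{-1}\Q[t]\eta_i\longrightarrow S^\lambda(\fa\ltimes F),\qquad u_1\otimes\cdots\otimes u_j\mapsto\ad_{u_1}\cdots\ad_{u_j}(d\omega_\lambda).
\]
Since $p\geq n$, the same description holds for $(1^p)$. The map $\Phi_\lambda$ commutes with the $\ad_{u_i}$ and sends $d\omega_{(1^p)}$ to $d\omega_\lambda$. This proves the second statement.
\end{proof}

\section{Calculating isotypical components}

\subsection{Proof of the main result}

\begin{thm}\label{thm:H1}
Assume the hypotheses of Theorem \ref{THMC}, and let $\lambda\vdash n$.
\begin{enumerate}
\item If $\lambda$ is not a hook, then $S^\rho(V)$ does not occur in $H_1(L;S^\lambda(L))$.
\item If $\lambda=(r,1^{n-r})$ with $r<n$, then the map $H_1(L;\Lambda^{n+r-1}L)\to H_1(L;S^\lambda(L))$ induced by $\Phi_\lambda$ is an isomorphism on $\rho$-isotypical components.
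\end{enumerate}
\end{thm}

\begin{proof}
We may suppose that $n\geq2$. In case (a), take $V_0$ even and $k=\max(1,N-\rho_1)$. In cases (b) and (c), take $V_0$ odd and $k=\max(1,N-\rho_1^\dagger)$. Apply Lemma \ref{lem:detect}, and then Lemma \ref{lem:remove} with $v=v_k$. This reduces the two statements to the corresponding ones for $Z_\lambda(L)$ and $Z_{(1^p)}(L)$, where $V=V_0\oplus V'$, in degree $k-1$ with respect to $V'$. In (\ref{eqn:gr}) one then has $j\leq k-1$.

In case (a), $j<n\leq p$. By Proposition \ref{prop:even}, both $Z_\lambda(L)$ and $Z_{(1^p)}(L)$ vanish in this degree.

In cases (b) and (c), either $n\geq j+4$, or $j\leq2$ and $n\geq j+2$. So Theorem \ref{thm:odd} applies, and gives the first statement. For the second, note that the part of the complex $\Lambda^*(\fa\ltimes I)$ with $j$ factors in $I$ has homology $H_{*-j}(\fa;\Lambda^jI)$. Since $U\fa$ is a free algebra and $p\geq j+2$, it is exact at $\Lambda^p$. Every cycle there is thus a boundary, and so is the leading term of a boundary in $\Lambda^pL$. Hence (\ref{eqn:gr}) is an equality for $(1^p)$. By Theorem \ref{thm:odd}, the composite
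\[
\gr Z_{(1^p)}(L)\xrightarrow{\ \gr\Phi_\lambda\ }\gr Z_\lambda(L)\subset Z_\lambda(\fa\ltimes I)
\]
is bijective. The filtration is finite, so $\Phi_\lambda$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMC} and Corollary \ref{COR}]
The multiplicity of $S^\lambda$ in $\HH(\rho,n)$ is that of $S^\rho(V)$ in $H_0(L;S^\lambda(L))$. It is the sum of $\chi(\rho,\lambda)$ and the multiplicity of $S^\rho(V)$ in $H_1(L;S^\lambda(L))$. The latter is given by Theorem \ref{thm:H1} and Proposition \ref{prop:GH}.

For the partitions of Corollary \ref{COR}, Theorem \ref{THMC} applies when $n\geq4$. For $n\leq3$, use Proposition \ref{prop:GH} and Theorem \ref{THMD}. (Partitions with $N\leq3$ are covered by Theorems \ref{THMA} and \ref{THMB}.)
\end{proof}

\begin{exam}\label{exam:222}
Take $\rho=(2,2,2)$ and $\lambda=(2,1)$, so that $n=3=N-\rho_1-1=N-\rho_1^\dagger$. The components of $s_\lambda[\LL]$ of degrees $6$ and $5$ are
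\[
\LL_4p_1^2+2\LL_3\LL_2p_1+s_{(2,1)}[e_2],\qquad\LL_3p_1^2+\LL_2^2p_1 .
\]
Hence $\chi(\rho,\lambda)=(1+2+0)-(2+2)=-1$, while $\chi(\rho,(1^6))=0$. The formula of Theorem \ref{THMC} would give a negative multiplicity. So neither (a) nor (c) remains valid if the bound on $n$ is lowered by one.
\end{exam}

\subsection{The cases $\rho=(3,1^{N-3})$ and $\rho=(2,2,1^{N-4})$}\label{subsect:exam}

These are the two families that come after those of \cite{Pow22}. Set
\[
\alpha=\frac{1+q^3}{1-q^4},\qquad\beta=\frac{q+q^2}{1-q^4},\qquad\Omega=\sum_{i,l\geq0}q^{i+2l}e_ih_l .
\]
Write $[-]_n$ for the component of symmetric function degree $n$, and $\mathrm{ch}$ for the Frobenius characteristic.

\begin{prop}
For $n\geq3$,
\begin{align*}
\sum_{N\geq3}q^N\,\mathrm{ch}\,\HH\big((3,1^{N-3}),n\big)={}&\Big[\Omega\big(1-qp_1+q^2\alpha(h_2-p_1)+q^2\beta e_2\big)\Big]_n\\
&+\beta\sum_{r=1}^{n-1}q^{n+r+2}s_{(r,1^{n-r})}+q^{2n-1}\big((1+q)\alpha-q\big)h_n,\\
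\sum_{N\geq4}q^N\,\mathrm{ch}\,\HH\big((2,2,1^{N-4}),n\big)={}&\Big[\Omega\big(q-qp_1+q^2\beta(h_2-p_1)+q^2\alpha e_2\big)\Big]_n\\
&+(\beta-q)\sum_{r=1}^{n-1}q^{n+r}s_{(r,1^{n-r})}+q^{2n-1}(1+q)(\beta-q)h_n .
\end{align*}
\end{prop}

\begin{proof}
Take $V=\Q y\oplus V'$. Record $y$ by $q$ and the action of $GL(W)$ by symmetric functions, so that $S(\fa\otimes W)$ has character $\Omega$. In degrees $1$ and $2$ with respect to $V'$, the ideal $I$ is $F=\Q[t]\otimes V'$ and $\Lambda^2F$. The symmetric and exterior squares of the super vector space $\Q[t]$ have Hilbert series $\alpha/(1-q)$ and $\beta/(1-q)$. Hence, in the Euler characteristic of $H_*(L;S(L\otimes W))$, the coefficients of $\Q$, $V'$, $S^2V'$ and $\Lambda^2V'$ are respectively
\[
(1-q)\Omega,\qquad(p_1-1)\Omega,\qquad\big(\alpha(h_2-p_1)+\beta e_2\big)\Omega,\qquad\big(\beta(h_2-p_1)+\alpha e_2\big)\Omega .
\]
By Pieri's rule, $(1^N)$ contributes to $\Q$, $V'$ and $\Lambda^2V'$, and $(2,1^{N-2})$ to $V'$, $S^2V'$ and $\Lambda^2V'$. The only other contributions are from $(3,1^{N-3})$ to $S^2V'$ and from $(2,2,1^{N-4})$ to $\Lambda^2V'$. Solving this triangular system shows that the bracketed terms are the series $\sum_{N,\lambda}\chi(\rho,\lambda)q^Ns_\lambda$.

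For $i\geq1$, the coefficients of $s_{(1^i)}$ and $s_{(i)}$ in $\Omega$ are $(1+q)q^i$ and $(1+q)q^{2i-1}$. The sums in Theorem \ref{THMC}, which applies by (c), are therefore geometric series. They give the remaining terms.
\end{proof}

\end{document}
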